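\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\textbf{Existence and Instability of Non-K\"ahler Critical Metrics of the Dinew--Popovici Functional}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dinew--Popovici functional measures the failure of a Hermitian symplectic metric to be K\"ahler. Liu recently determined when a product of two K\"ahler surfaces carries a non-K\"ahler critical product metric. We solve this problem for any number of K\"ahler factors of dimension at most three. Such a metric exists if and only if at least two of the factors are surfaces with $c_1=0$ in integral cohomology or threefolds with $c_3=c_1c_2$. This produces examples which are rational and examples of general type. We then construct non-K\"ahler critical metrics on manifolds which are not products: in every dimension $n\geq4$, they exist in every K\"ahler class of every complex torus, and on every Kummer manifold. Finally, we prove that every non-K\"ahler critical metric on any compact complex manifold has infinite positive and negative index. Hence the local minimizers are exactly the K\"ahler metrics, in all dimensions.
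\end{abstract}

\tableofcontents

\section{Introduction and Background}

A Hermitian metric $\omega$ on a compact complex manifold $X$ is Hermitian symplectic when $\omega+\rho+\bar\rho$ is closed for some $(2,0)$-form $\rho$. Dinew and Popovici \cite{DP} singled out the choice $\rho_\omega$ of smallest norm and studied the energy $\mathcal F_X(\omega)=\|\rho_\omega\|^2_{L^2(\omega)}$ as $\omega$ varies in its Aeppli class. The zeros of this energy are the K\"ahler metrics, and they showed that on threefolds there are no other critical points. Soheil asked whether this persists in higher dimensions \cite[Question~1.5]{Soheil}.

Liu \cite{Liu} showed that it does not. By \cite[Theorems~2.4 and~3.1]{Liu}, a product $S_1\times S_2$ of K\"ahler surfaces has a non-K\"ahler critical product metric exactly when both canonical bundles are smoothly trivial. Multiplying by a K\"ahler manifold gives examples in higher dimensions. To our knowledge, these are the only examples in the literature. Liu also proved that the four-dimensional examples have infinite positive and negative index, and that a local minimizer on a K\"ahler fourfold satisfies $\partial\bar\partial\omega^2=0$ \cite[Corollaries~5.3 and~5.4]{Liu}. Whether a local minimizer must be K\"ahler was left undecided.

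In this article, we first extend Liu's criterion to all products $X_1\times\dots\times X_r$ of K\"ahler manifolds of dimension at most three. Theorem~\ref{products} shows that a product metric with exactly $k\geq1$ non-K\"ahler factors is critical if and only if $k\geq2$ and
$$
|\rho_{\omega_i}|^2_{\omega_i}\equiv\frac1{k-1}
$$
on each of these factors. Theorem~\ref{existence} shows that the only obstruction to this equation is topological. It is the integral class $c_1$ on a surface, and the Chern number $c_1c_2-c_3$ on a threefold. The latter obstruction can always be removed by blowing up a projective threefold. Thus every product of two projective threefolds is birational to a projective manifold with a non-K\"ahler critical metric (Corollary~\ref{birational}).

On a surface, the displayed equation is a Monge--Amp\`ere equation, and we follow Liu's solution. On a threefold it is not elliptic, and a different method is needed. We prove that $|\rho_\omega|^2_\omega$ can be prescribed to be any positive function once the obstruction vanishes (Theorem~\ref{threefold}). Corrugations in the manner of Nash and Kuiper \cite{Nash,Kuiper} give approximate solutions. To make them exact, we treat the rapid phases as independent variables, as in nonlinear geometric optics \cite{JMR}, and apply the Nash--Moser theorem. The linearization is inverted by a differential operator, an idea due to Nash and developed by Gromov \cite[Section~2.3]{Gromov}.

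We next remove the product structure. On every complex torus of dimension $n\geq4$, including the simple and the non-algebraic ones, every K\"ahler class contains explicit non-K\"ahler critical metrics, and their energies are dense in an interval (Theorem~\ref{tori}). These metrics give rise to examples on Kummer manifolds, which are simply connected, are not products, and have $c_1\neq0$ (Theorem~\ref{kummer}).

Finally, we determine the stability of all critical points. Theorem~\ref{instability} shows that every non-K\"ahler critical metric has infinite positive and negative index. The dimension is arbitrary, and $X$ is not assumed to be K\"ahler. Consequently, Soheil's question has a positive answer for local minimizers, and even for critical points of finite Morse index.

Section~\ref{sec_products} derives the critical-point equation and classifies critical products. Section~\ref{sec_existence} proves the existence criterion, Section~\ref{sec_tori} treats tori and Kummer manifolds, and Section~\ref{sec_index} proves instability. Section~\ref{sec_remarks} records what remains open. Appendix~\ref{appendix} proves the perturbation lemma used in Section~\ref{sec_existence}.

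\section{Critical Metrics on Products}\label{sec_products}

Complex manifolds are compact and connected, and forms are smooth. For a $2$-form $\alpha$ we write $\alpha^{[k]}=\alpha^k/k!$, with $\alpha^{[k]}=0$ for $k<0$. On a Hermitian manifold $(X,\omega)$ of dimension $n$, the inner product of $(2,0)$-forms is given by
$$
\langle\rho,\sigma\rangle_\omega\,\omega^{[n]}=\rho\wedge\bar\sigma\wedge\omega^{[n-2]}.
$$
A real $2$-form, decomposed by type as $\Theta=\omega+\rho+\bar\rho$, is called taming if its $(1,1)$-part $\omega$ is positive. For a $(1,0)$-form $u$ we put $\psi_u=\partial\bar u+\bar\partial u$, the $(1,1)$-part of $d(u+\bar u)$. For a real function $\phi$ we put $u_\phi=-\frac i2\partial\phi$, so that $\psi_{u_\phi}=i\partial\bar\partial\phi$ and $\partial u_\phi=0$.

\subsection{The functional and the critical-point equation}

We use the terminology of \cite{Liu}. Let $\mathcal H$ be the finite-dimensional space of closed holomorphic $2$-forms on $X$.

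\begin{definition}
A completion of a Hermitian metric $\omega$ is a $(2,0)$-form $\rho$ satisfying
\begin{equation}\label{completion}
\partial\rho=0,\qquad\bar\partial\rho=-\partial\omega.
\end{equation}
If completions exist, then $\omega$ is Hermitian symplectic, and they form an affine space over $\mathcal H$. The canonical completion $\rho_\omega$ is the one which is $L^2(\omega)$-orthogonal to $\mathcal H$, and $\mathcal F_X(\omega)=\|\rho_\omega\|^2_{L^2(\omega)}$.
\end{definition}

The metrics in the Aeppli class $[\omega]_A$ are the positive forms $\omega+\psi_u$. We call $\omega$ critical if the derivative of $\mathcal F_X$ vanishes in every direction $\psi_u$. In particular, variations of a product metric need not be products. We write $H_\omega$ for the Hessian of $\mathcal F_X$ on these directions.

Fix $\omega$, put $\rho=\rho_\omega$, and consider the polynomial functional
$$
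G(u)=\int_X(\rho+\partial u)\wedge\overline{(\rho+\partial u)}\wedge(\omega+\psi_u)^{[n-2]}.
$$
Since $\rho+\partial u$ is a completion of $\omega+\psi_u$, we have $\mathcal F_X(\omega+\psi_u)=G(u)-\|h(u)\|^2$. Here $h(u)$ is the orthogonal projection of $\rho+\partial u$ to $\mathcal H$, and both the projection and the norm refer to $L^2(\omega+\psi_u)$. The map $h$ is smooth and $h(0)=0$. Therefore $\mathcal F_X$ and $G$ have the same first variation, and
\begin{equation}\label{hessians}
H_\omega(\psi_u,\psi_u)=D^2G_0(u,u)-2\|Dh_0(u)\|^2_{L^2(\omega)}.
\end{equation}

Set $Q_k=\omega^{[k]}-\rho\wedge\bar\rho\wedge\omega^{[k-2]}$. The following is a form of \cite[Proposition~3.5]{DP}.

\begin{lemma}\label{variation}
We have
\begin{equation}\label{first}
DG_0(u)=-2\operatorname{Re}\int_Xu\wedge\bar\partial\omega\wedge Q_{n-2}.
\end{equation}
The same formula gives $DG_{u_0}(u)$ if $(\omega,\rho)$ is replaced by $(\omega+\psi_{u_0},\rho+\partial u_0)$. In particular, $\omega$ is critical if and only if
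\begin{equation}\label{EL}
\partial\omega\wedge\left(\omega^{[n-2]}-\rho_\omega\wedge\bar\rho_\omega\wedge\omega^{[n-4]}\right)=0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiation and Stokes' theorem give
$$
DG_0(u)=2\operatorname{Re}\int_Xu\wedge\left(\partial(\bar\rho\wedge\omega^{[n-2]})+\bar\partial(\rho\wedge\bar\rho\wedge\omega^{[n-3]})\right).
$$
By~\eqref{completion},
\begin{align*}
\partial(\bar\rho\wedge\omega^{[n-2]})&=-\bar\partial\omega\wedge\omega^{[n-2]}+\partial\omega\wedge\bar\rho\wedge\omega^{[n-3]},\\
\bar\partial(\rho\wedge\bar\rho\wedge\omega^{[n-3]})&=-\partial\omega\wedge\bar\rho\wedge\omega^{[n-3]}+\bar\partial\omega\wedge\rho\wedge\bar\rho\wedge\omega^{[n-4]}.
\end{align*}
Adding these proves~\eqref{first}. Only~\eqref{completion} was used, so the calculation is valid at every $u_0$. Since $u$ is arbitrary and $Q_{n-2}$ is real, the last assertion follows.
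\end{proof}

We also need the known fact that a pluriclosed balanced metric is K\"ahler; see \cite{AI} and \cite[Section~2]{DP}.

\begin{lemma}\label{balanced}
If $\omega$ is Hermitian symplectic and $\partial\omega\wedge\omega^{[n-2]}\equiv0$, then $\omega$ is K\"ahler.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. The hypothesis says that $\partial\omega$ is primitive. Applying $\bar\partial$ and using $\partial\bar\partial\omega=0$ gives $\partial\omega\wedge\bar\partial\omega\wedge\omega^{[n-3]}=0$. The pointwise Hodge--Riemann relations then give $\partial\omega=0$.
\end{proof}

\subsection{The classification of critical products}

\begin{lemma}\label{lowdim}
Let $(Y,\eta)$ be K\"ahler of dimension $m\in\{2,3\}$, and let $\omega=\eta+\psi_v>0$. Then $\rho_\omega=\partial v$ and
$$
\int_Y(1+|\rho_\omega|^2_\omega)\,\omega^{[m]}=\int_Y\eta^{[m]}.
$$
\end{lemma}

\begin{proof}
Put $\Theta=\eta+d(v+\bar v)$. For $h\in\mathcal H$, comparison of types and Stokes' theorem give
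$$
\int_Y\partial v\wedge\bar h\wedge\omega^{[m-2]}=\int_Y\bar h\wedge\Theta^{[m-1]}=\int_Y\bar h\wedge\eta^{[m-1]}=0.
$$
Thus $\partial v$ is canonical. The second assertion follows from $\Theta^{[m]}=(1+|\partial v|^2_\omega)\,\omega^{[m]}$.
\end{proof}

\begin{theorem}\label{products}
Let $(X,\eta)$ be the product of K\"ahler manifolds $(X_i,\eta_i)$, $1\leq i\leq r$, of dimensions $n_i\leq3$. Let $\omega_i\in[\eta_i]_A$ be Hermitian metrics, let $I$ be the set of indices for which $\omega_i$ is not K\"ahler, and suppose that $k=|I|\geq1$. Then $\omega=\sum\omega_i$ is critical if and only if $k\geq2$ and
\begin{equation}\label{norms}
|\rho_{\omega_i}|^2_{\omega_i}\equiv\frac1{k-1}\qquad(i\in I).
\end{equation}
In that case $\mathcal F_X(\omega)=(1-1/k)^{k-1}\int_X\eta^{[n]}$.
\end{theorem}

\begin{proof}
Write $\rho_i=\rho_{\omega_i}$. A holomorphic $2$-form on $X$ restricts to a closed holomorphic form on every slice parallel to $X_i$, so it is orthogonal to $\rho_i$ by Fubini's theorem. Hence $\rho_\omega=\sum\rho_i$.

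The $(2n-1)$-form $\partial\omega_i\wedge Q_{n-2}$ has odd degree on $X_i$ and even degree on the other factors. It must therefore have top degree on those other factors, and the forms belonging to different $i$ cannot cancel. Expand $\rho_\omega\wedge\bar\rho_\omega=\sum\rho_j\wedge\bar\rho_l$. A term with $j\neq l$ contributes zero, since its holomorphic and antiholomorphic degrees differ on some factor other than $X_i$. The term $j=l=i$ contributes zero, since $\partial\omega_i\wedge\rho_i$ has type $(4,1)$. What remains is
$$
\partial\omega_i\wedge Q_{n-2}=\Big(1-\sum_{j\neq i}|\rho_j|^2\Big)\,\partial\omega_i\wedge\omega_i^{[n_i-2]}\wedge\prod_{j\neq i}\omega_j^{[n_j]}.
$$
The function in parentheses is independent of the point of $X_i$. By Lemmas~\ref{variation} and~\ref{balanced}, criticality is thus equivalent to
$$
\sum_{j\in I\setminus\{i\}}|\rho_j|^2\equiv1\qquad(i\in I).
$$
This is impossible for $k=1$. For $k\geq2$, the summands depend on separate variables and so are constant, and the linear system has the unique solution~\eqref{norms}. Finally, Lemma~\ref{lowdim} gives $\int_X\omega^{[n]}=(1-1/k)^k\int_X\eta^{[n]}$, while $|\rho_\omega|^2=k/(k-1)$.
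\end{proof}

\section{Existence on Products of Curves, Surfaces and Threefolds}\label{sec_existence}

\begin{theorem}\label{existence}
Let $(X,\eta)$ be the product of K\"ahler manifolds $(X_i,\eta_i)$, $1\leq i\leq r$, of dimensions at most three. There is a non-K\"ahler critical metric $\sum\omega_i$ with $\omega_i\in[\eta_i]_A$ if and only if at least two factors each satisfy one of the conditions
\begin{equation}\label{chern}
\begin{cases}
\dim X_i=2\ \text{ and }\ c_1(X_i)=0\in H^2(X_i,\mathbb Z),\\
\dim X_i=3\ \text{ and }\ c_3(X_i)=c_1(X_i)c_2(X_i).
\end{cases}
\end{equation}
Moreover, every collection of at least two such factors is the set of non-K\"ahler factors of a critical product in $[\eta]_A$.
\end{theorem}

The case of two surfaces is \cite[Theorem~3.1]{Liu}. On a manifold of dimension $2$, the bundle $\Lambda^{2,0}$ is a line bundle with first Chern class $-c_1$. In dimension $3$, it has real rank six and Euler class $c_3-c_1c_2$. Thus~\eqref{chern} holds exactly when $X_i$ carries a nowhere-zero smooth $(2,0)$-form, and necessity follows from Theorem~\ref{products}. For sufficiency we must solve~\eqref{norms} on each factor.

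\subsection{Exact forms without zeros and the surface case}

\begin{lemma}\label{nonvanishing}
If a complex manifold $Y$ of dimension $m\geq2$ carries a nowhere-zero $(2,0)$-form, then it carries one of the form $\partial v$.
\end{lemma}

\begin{proof}
We use Gromov's convex integration theorem \cite[Section~2.4]{Gromov}, \cite[Theorem~18.4.1]{EM}. A principal subspace of a $1$-jet bundle consists of the jets at one point with a given value and a given derivative along a hyperplane $\ker\xi$. An open set of jets is ample if every component of its intersection with a principal subspace has that subspace as its convex hull. The theorem states that an open ample set which admits a section contains the $1$-jet of a smooth section.

Consider the open set $\{\partial v\neq0\}$ in $J^1\Lambda^{1,0}$. It admits a section, because $j^1v\mapsto\partial v$ is a surjective bundle map onto $\Lambda^{2,0}$. On a principal subspace, $\partial v$ takes the values $\rho_0+\xi^{1,0}\wedge u$ with $u\in\Lambda^{1,0}_y$. The zero set is empty or an affine subspace of real codimension $2m-2\geq2$. Its complement is connected and has full convex hull, so the theorem applies.
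\end{proof}

The next proof is that of \cite[Proposition~3.3]{Liu}, with a different normalization.

\begin{proposition}\label{surface}
Let $(S,\eta)$ be a K\"ahler surface with a nowhere-zero $(2,0)$-form. For every constant $c>0$, some metric $\omega\in[\eta]_A$ satisfies $|\rho_\omega|^2_\omega\equiv c$.
\end{proposition}

\begin{proof}
Put $V=\int_S\eta^{[2]}$. Choose a nowhere-zero $\rho=\partial v$, scaled so that $\int_S\rho\wedge\bar\rho=cV/(1+c)$. By Stokes' theorem, the real $\partial\bar\partial$-closed form $\tilde\omega=\eta+\psi_v$ satisfies
$$
\int_S\tilde\omega^{[2]}=\frac V{1+c}>0,\qquad\int_S\tilde\omega\wedge\eta=2V>0,\qquad\int_D\tilde\omega=\int_D\eta>0
$$
for every irreducible curve $D$. Buchdahl's theorem \cite{Buchdahl} states that under these conditions some $\tilde\omega+i\partial\bar\partial\phi_0$ is positive. By \cite[Corollary~1]{TW}, any Hermitian metric can be given a prescribed volume form, up to a constant factor, by adding $i\partial\bar\partial$ of a function. Hence there is a metric $\omega=\tilde\omega+i\partial\bar\partial\phi$ with $\rho\wedge\bar\rho=c'\omega^{[2]}$ for a constant $c'$. Lemma~\ref{lowdim}, applied to $v+u_\phi$, gives $\rho_\omega=\rho$ and $\int_S\omega^{[2]}=V/(1+c)$. Thus $c'=c$.
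\end{proof}

\subsection{Approximate solutions on threefolds}

\begin{theorem}\label{threefold}
Let $(Y,\eta)$ be a K\"ahler threefold with $c_3(Y)=c_1(Y)c_2(Y)$. For every smooth function $f>0$ on $Y$, there is a smooth metric $\omega\in[\eta]_A$ with $|\rho_\omega|^2_\omega=f$.
\end{theorem}

We fix $Y,\eta,f$ until this theorem is proved. Let $\mathcal U$ be the open subset of the total space of $\Lambda^2T^*Y$ consisting of the taming forms $\Theta=\omega+\rho+\bar\rho$ with $\rho\neq0$. On $\mathcal U$ define
$$
N(\Theta)=|\rho|^2_\omega=\frac{\Theta^3}{\omega^3}-1,
$$
and let $N'_\Theta,N''_\Theta$ be its first and second derivatives along the fibres. By Lemma~\ref{lowdim}, it suffices to find a real $1$-form $a$ such that $\eta+da$ takes values in $\mathcal U$ and $N(\eta+da)=f$.

In dimension three every $(2,0)$-form at a point is decomposable. For $\Theta\in\mathcal U$ over $y\in Y$, we can therefore choose a coframe with
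$$
\omega=i\sum_{j=1}^3\alpha_j\wedge\bar\alpha_j,\qquad\rho=\sqrt N\,\alpha_1\wedge\alpha_2.
$$
Let $E_\Theta$ be spanned by the real and imaginary parts of $\alpha_1,\alpha_2$, and $Z_\Theta$ by those of $\alpha_3$. The splitting $T_y^*Y=E_\Theta\oplus Z_\Theta$ is independent of the coframe and depends smoothly on $\Theta$.

\begin{lemma}\label{linear}
The skew form $\beta_\Theta(\xi,\xi')=N'_\Theta(\xi\wedge\xi')$ on $T_y^*Y$ has kernel $Z_\Theta$. If $\xi\notin Z_\Theta$ and $0\neq z\in Z_\Theta$, then $N''_\Theta(\xi\wedge z,\xi\wedge z)>0$.
\end{lemma}

\begin{proof}
On a real form with $(2,0)$-part $\sum_{j<k}\sigma_{jk}\alpha_j\wedge\alpha_k$ and $(1,1)$-part $i\sum\psi_{j\bar k}\alpha_j\wedge\bar\alpha_k$, the value of $N'_\Theta$ is
$$
2\sqrt N\operatorname{Re}\sigma_{12}-N(\psi_{1\bar1}+\psi_{2\bar2}).
$$
This is the inner product with a nonzero combination of $\operatorname{Re}(\alpha_1\wedge\alpha_2)$ and $i(\alpha_1\wedge\bar\alpha_1+\alpha_2\wedge\bar\alpha_2)$. Such a combination is a self-dual element of $\Lambda^2E_\Theta$, so it has rank four. This proves the first assertion.

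Write $\xi\wedge z=\psi+\sigma+\bar\sigma$, where $\sigma=\xi^{1,0}\wedge z^{1,0}\neq0$. Since $(\xi\wedge z)^2=0$, the form $(\Theta+t\,\xi\wedge z)^3$ is affine in $t$, and $\psi^{[2]}=-\sigma\wedge\bar\sigma$. Differentiate $\Theta^{[3]}=(1+N)\omega^{[3]}$ twice in the direction $\xi\wedge z$. As $N'_\Theta(\xi\wedge z)=0$, we obtain $N''_\Theta(\xi\wedge z,\xi\wedge z)=2(1+N)|\sigma|^2_\omega>0$.
\end{proof}

In the next lemma, it is essential that the compact set does not depend on the accuracy.

\begin{lemma}\label{approximation}
There is a compact set $\mathcal K\subset\mathcal U$ with the following property. For every smooth $g$ with $f/2\leq g\leq f$ and every $\delta>0$, there is a real $1$-form $a$ such that $\eta+da$ takes values in $\mathcal K$ and $|N(\eta+da)-g|<\delta$.
\end{lemma}

\begin{proof}
Taking a small multiple of the form in Lemma~\ref{nonvanishing}, we obtain $\Theta_0=\eta+da_0$ with values in $\mathcal U$ and $N(\Theta_0)<f/2$. Put $E=E_{\Theta_0}$ and $Z=Z_{\Theta_0}$, and let $\Theta_0^Z$ be the component of $\Theta_0$ in $\Lambda^2Z$. Let $\mathcal S\subset\mathcal U$ consist of the forms $\Theta=\Theta^E+\Theta_0^Z$ with $\Theta^E=\omega^E+\rho+\bar\rho\in\Lambda^2E$. On $\mathcal S$ we have
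$$
p(\Theta):=\frac{N(\Theta)}{1+N(\Theta)}=\frac{\rho\wedge\bar\rho}{(\Theta^E)^{[2]}}.
$$
We also write $p_f=f/(1+f)$ and $p_g=g/(1+g)$. Lengths and angles in this proof refer to $\eta$.

\emph{Step 1: elementary moves.} Given $\Theta\in\mathcal S$, a unit covector $\xi\in E$ and $w\in\mathbb C$, there is a unique $\gamma\in E$ orthogonal to $\xi$ with
\begin{equation}\label{move}
(\xi\wedge\gamma)^{2,0}=w\rho,\qquad\xi\wedge\gamma\wedge\Theta^E=0.
\end{equation}
Indeed, these are three real linear equations in three unknowns. For $w=0$, the first makes $\gamma$ a multiple of $J\xi$, where $J$ is the complex structure. The second then gives $\gamma=0$, since $\omega^E>0$. The solution is smooth in the data and real-linear in $w$.

Adding $\xi\wedge\gamma$ preserves $(\Theta^E)^2$ and multiplies $\rho$ by $1+w$. The new value of $(\omega^E)^{[2]}$ is therefore $(1-|1+w|^2p(\Theta))(\Theta^E)^{[2]}$. By continuity from $w=0$, the new $\omega^E$ is positive on the whole disc $|1+w|^2p(\Theta)<1$. We call $\Theta\mapsto\Theta+\xi\wedge\gamma$ a move if $1\leq|1+w|^2\leq p_f/p(\Theta)$. A move preserves $\mathcal S$ and multiplies $p$ by $|1+w|^2$.

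The set $\mathcal K_0\subset\mathcal S$ obtained from $\Theta_0(Y)$ by at most seven moves is compact, and the covectors $\gamma$ occurring in these moves are bounded by a constant $C$. Let $\mathcal K$ be a compact neighbourhood of $\mathcal K_0$ in $\mathcal U$. Neither $\mathcal K$ nor $C$ depends on $g$ or $\delta$.

\emph{Step 2: loops of moves.} For $\tau\in\mathbb R$, let $q(\tau)\in(-1,1)$ be a smooth odd solution of $1-q^2=e^{-\tau^2/2}$, and set
$$
1+w(\tau,\theta)=e^{\tau^2/2}\,\frac{1+qe^{i\theta}}{1+qe^{-i\theta}}.
$$
The fraction has modulus one and mean $1-q^2$ in $\theta$. Thus $w(\tau,\cdot)$ has mean zero, $|1+w|^2=e^{\tau^2}$, and $w(0,\cdot)=0$.

Fix $\delta_1>0$. Choose a finite open cover $U_1,\dots,U_m$ of $Y$, unit sections $\xi_\nu$ of $E$ over $U_\nu$, and smooth real functions $x_\nu$ on $Y$, with $|dx_\nu-\xi_\nu|<\delta_1$ on $U_\nu$. Since $Y$ has covering dimension six, we may refine the cover so that each point lies in at most seven of its sets. Choose $\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum\chi_\nu^2=1$, and put
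$$
\tau_\nu=\chi_\nu\sqrt{\log(p_g/p(\Theta_0))}.
$$
Define $\Theta_\nu(y,\theta_1,\dots,\theta_\nu)=\Theta_{\nu-1}+\xi_\nu\wedge\gamma_\nu$ inductively, where $\gamma_\nu$ solves~\eqref{move} for $\Theta_{\nu-1}$, $\xi_\nu$ and $w(\tau_\nu,\theta_\nu)$, and $\gamma_\nu=0$ outside $U_\nu$. At each point, at most seven of these moves are nontrivial. Hence $\Theta_m$ takes values in $\mathcal K_0$. Moreover, $p(\Theta_m)=p(\Theta_0)\exp\sum\tau_\nu^2=p_g$, so $N(\Theta_m)=g$.

\emph{Step 3: integration.} The form $\gamma_\nu$ has mean zero in $\theta_\nu$. Thus $\gamma_\nu=\partial\Gamma_\nu/\partial\theta_\nu$ for a smooth periodic family of $1$-forms $\Gamma_\nu$ supported in $U_\nu$. Put
$$
a=a_0+\sum_\nu\lambda_\nu^{-1}\Gamma_\nu\big(y,\lambda_1x_1(y),\dots,\lambda_\nu x_\nu(y)\big).
$$
The differential of the $\nu$th summand is $dx_\nu\wedge\gamma_\nu+O\big((1+\lambda_1+\dots+\lambda_{\nu-1})/\lambda_\nu\big)$. If $\lambda_1,\dots,\lambda_m$ are chosen large in succession, then $\eta+da$ differs by at most $(7C+1)\delta_1$ from $\Theta_m$ evaluated at $\theta_\nu=\lambda_\nu x_\nu$. For small $\delta_1$, both conclusions follow.
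\end{proof}

\subsection{Exact solutions on threefolds}

We first formulate the perturbation principle. Let $W$ be a real vector bundle over a compact manifold $M$, possibly with boundary. Consider a family of scalar operators $P_s(b)=P(s,j^1b)$, where $P$ is a smooth real function on an open set $\mathcal O\subset\mathbb R\times J^1W$. Let $L$ be the linearization of $P_s$ at a section $b$. Each section $e$ of $W$ determines a vector field $S_e$ on $M$ by
$$
L(\phi e)=S_e\phi+\phi\,Le\qquad(\phi\in C^\infty(M)).
$$

\begin{definition}
A null bundle for $P$ is a smooth subbundle $\mathcal Z$ of the pullback of $W$ to $\mathcal O$ such that $S_z=0$ whenever $z$ is a section of $\mathcal Z(s,j^1b)$. Given a null bundle, we call $b$ regular for $P_s$ if, for every point of $M$, there are a section $z$ of $\mathcal Z(s,j^1b)$, a section $e$ of $W$ and an integer $l\geq0$ such that $S_e^l(Lz)$ is nonzero at that point.
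\end{definition}

\begin{lemma}\label{perturbation}
If $b_0$ is a regular solution of $P_0(b)=0$, then $P_s(b)=0$ has a smooth regular solution for every sufficiently small $|s|$.
\end{lemma}

The proof is in Appendix~\ref{appendix}. We shall apply the lemma twice.

Fix a smooth embedding $x=(x_1,\dots,x_d)\colon Y\to\mathbb R^d$, and let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. For a covector $\Phi\in T_y^*Y$ depending on $\theta\in\mathbb T^d$, put
$$
d_\theta\Phi=\sum_{j=1}^ddx_j\wedge\frac{\partial\Phi}{\partial\theta_j}\in\Lambda^2T_y^*Y.
$$
Choose a compact domain $\mathcal D\subset\mathcal U\times(0,\infty)$ with smooth boundary which contains $\mathcal K\times[1,2]$. We denote its points by $(\Theta,r)$.

\begin{lemma}\label{cell}
For every sufficiently small $s>0$, the equation
\begin{equation}\label{celleq}
N(\Theta+d_\theta\Phi)-N(\Theta)-s^2r^2=0
\end{equation}
for a section $\Phi$ of the pullback of $T^*Y$ to $\mathcal D\times\mathbb T^d$ has a smooth solution which is regular with respect to the null bundle $Z_{\Theta+d_\theta\Phi}$.
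\end{lemma}

\begin{proof}
The stated bundle is a null bundle by Lemma~\ref{linear}.

\emph{Step 1: rescaling.} Put $t=sr$. Decompose a section as $b=b^Z+b^E$ according to $Z_\Theta\oplus E_\Theta$, and set
$$
\Phi=tb^Z+t^2b^E,\qquad P_s(b)=t^{-2}\big(N(\Theta+d_\theta\Phi)-N(\Theta)\big)-1.
$$
The splitting is independent of $\theta$, so $N'_\Theta(d_\theta b^Z)=0$. By Taylor's formula, $P$ extends smoothly across $s=0$, with
$$
P_0(b)=N'_\Theta(d_\theta b^E)+\tfrac12N''_\Theta(d_\theta b^Z,d_\theta b^Z)-1.
$$
Near $s=0$, the plane $Z_{\Theta+d_\theta\Phi}$ is the graph of a linear map $Z_\Theta\to E_\Theta$ which is smooth in $(s,j^1b)$ and vanishes at $s=0$. Write this map as $tR$, with $R$ smooth. For $s\neq0$, the rescaling identifies the graph $\mathcal Z$ of $R$ with $Z_{\Theta+d_\theta\Phi}$. By continuity, $\mathcal Z$ is a null bundle for $P$ also at $s=0$.

\emph{Step 2: a solution at $s=0$.} Cover $\mathcal D$ by finitely many relatively open sets $U_\nu$ such that, on the closure of $U_\nu$, the bundle $Z_\Theta$ has a nowhere-zero section $z_\nu$ and some $dx_{j(\nu)}$ stays outside $Z_\Theta$. Let $k_\nu\in\mathbb Z^d$ be a positive multiple of the $j(\nu)$th basis vector, and put $\xi_\nu=k_\nu\cdot dx$. Taking rapidly increasing multiples, we arrange that
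\begin{equation}\label{nonresonance}
\xi_\nu\notin Z_\Theta\ \text{ on }U_\nu,\qquad\xi_\nu\pm\xi_\mu\notin Z_\Theta\ \text{ on }U_\nu\cap U_\mu\quad(\nu\neq\mu).
\end{equation}
Choose functions $\chi_\nu\in C_c^\infty(U_\nu)$ without a common zero, and set
$$
b_0^Z=\sum_\nu\chi_\nu z_\nu\sin(k_\nu\cdot\theta).
$$
The mean of $\frac12N''_\Theta(d_\theta b_0^Z,d_\theta b_0^Z)$ over $\mathbb T^d$ is $\frac14\sum\chi_\nu^2N''_\Theta(\xi_\nu\wedge z_\nu,\xi_\nu\wedge z_\nu)$. It is positive by Lemma~\ref{linear}, and we divide all the $\chi_\nu$ by its square root to make it equal to one.

Now $\frac12N''_\Theta(d_\theta b_0^Z,d_\theta b_0^Z)-1$ is a finite sum of terms $c\cos(k\cdot\theta)$, where $c\in C^\infty(\mathcal D)$ and $k$ is $2k_\nu$ or $k_\nu\pm k_\mu$ with $\nu\neq\mu$. By~\eqref{nonresonance}, we have $k\cdot dx\notin Z_\Theta$ on the support of $c$. Lemma~\ref{linear} therefore provides a smooth section $e$ of $E_\Theta$ over $\mathcal D$ with $\beta_\Theta(k\cdot dx,e)=-c$. Let $b_0^E$ be the sum of the corresponding terms $e\sin(k\cdot\theta)$. Then $P_0(b_0)=0$.

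\emph{Step 3: regularity.} The linearization of $P_0$ at $b_0$ is $Le=\sum_j\ell_j(\partial e/\partial\theta_j)$, where
$$
\ell_j(e)=\beta_\Theta(dx_j,e^E)+N''_\Theta(d_\theta b_0^Z,dx_j\wedge e^Z).
$$
Thus $S_e=\sum_j\ell_j(e)\,\partial/\partial\theta_j$. A section $z$ of $\mathcal Z$ satisfies $\ell_j(z)=0$ for all $j$. Differentiating these identities gives
$$
Lz=-\sum_j\frac{\partial\ell_j}{\partial\theta_j}(z)=\sum_\nu\chi_\nu N''_\Theta(\xi_\nu\wedge z_\nu,\xi_\nu\wedge z^Z)\sin(k_\nu\cdot\theta).
$$
Fix a point of $\mathcal D$, and consider only those $\nu$ for which $\chi_\nu$ is nonzero there. Let $\nu_0$ be one of them. Since $\mathcal Z$ is a graph over $Z_\Theta$, we can choose $z$ with $z^Z=z_{\nu_0}$ on the torus over this point. The coefficients of the sines are then constant on this torus, and the one indexed by $\nu_0$ is nonzero.

By~\eqref{nonresonance} and Lemma~\ref{linear}, a generic $e\in E_\Theta$ makes the numbers $\beta_\Theta(\xi_\nu,e)$ nonzero with distinct absolute values. Extend $e$ to a section independent of $\theta$. Then $S_e$ is a constant vector field on the torus. Along each of its trajectories, $Lz$ is a nontrivial sum of sinusoids with the distinct positive frequencies $|\beta_\Theta(\xi_\nu,e)|$. This is a nonzero real-analytic function, so at every point some $S_e^l(Lz)$ is nonzero. Hence $b_0$ is regular.

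Lemma~\ref{perturbation} now gives a regular solution of $P_s(b)=0$ for small $s>0$, and $\Phi=tb^Z+t^2b^E$ solves~\eqref{celleq}. All the operators differentiate only along the tori, on which $t$ is constant. Undoing the rescaling therefore multiplies $S_e^l(Lz)$ by $t^{2l+2}$, and $\Phi$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threefold}]
Fix $s$ and $\Phi$ as in Lemma~\ref{cell}, with $5s^2\leq\min f$. Apply Lemma~\ref{approximation} with $g=f-\frac52s^2$ and $\delta=s^2$. We obtain $\Theta_*=\eta+da_*$ with values in $\mathcal K$ such that
$$
f-N(\Theta_*)=s^2r^2
$$
for a smooth function $r\colon Y\to[1,2]$. For a $1$-form $b$ on $Y$ depending on $\theta\in\mathbb T^d$, consider the equation
\begin{equation}\label{twoscale}
N(\Theta_*+d_\theta b+\varepsilon\,d_Yb)-f=0\qquad\text{on }Y\times\mathbb T^d,
\end{equation}
where $d_Y$ is the exterior derivative at fixed $\theta$. By Lemma~\ref{linear}, the planes $Z_{\Theta_*+d_\theta b+\varepsilon d_Yb}$ form a null bundle for this family.

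At $\varepsilon=0$, the form $b_0(y,\theta)=\Phi(\Theta_*(y),r(y),\theta)$ is a solution. It is regular, because for $\varepsilon=0$ the equation involves only derivatives in $\theta$ and agrees with~\eqref{celleq} on each torus. Lemma~\ref{perturbation} gives a smooth solution $b$ of~\eqref{twoscale} for some $\varepsilon>0$. Set
$$
a(y)=a_*(y)+\varepsilon\,b\big(y,x(y)/\varepsilon\big).
$$
By the chain rule, $\eta+da$ equals $\Theta_*+d_\theta b+\varepsilon\,d_Yb$ evaluated at $\theta=x(y)/\varepsilon$. Thus it is taming and $N(\eta+da)=f$. By Lemma~\ref{lowdim} with $v=a^{1,0}$, its $(1,1)$-part is the required metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Only sufficiency remains. Select $k\geq2$ factors satisfying~\eqref{chern}. On each of them, Proposition~\ref{surface} or Theorem~\ref{threefold} gives $\omega_i\in[\eta_i]_A$ with $|\rho_{\omega_i}|^2\equiv1/(k-1)$. This metric is not K\"ahler, since its canonical completion is nonzero. Put $\omega_i=\eta_i$ on the other factors, and apply Theorem~\ref{products}.
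\end{proof}

\begin{corollary}\label{birational}
Any two smooth projective threefolds $Y_1,Y_2$ have iterated blow-ups $Y_1',Y_2'$, with smooth centres, such that every product K\"ahler class on $Y_1'\times Y_2'$ contains a non-K\"ahler critical metric. In particular, such metrics occur on rational manifolds and on manifolds of general type.
\end{corollary}

\begin{proof}
The number $c_1c_2=24\chi(\mathcal O_{Y_i})$ is unchanged by blowing up. The Euler number $c_3$ is even. It changes by $2-2g$ when a smooth curve of genus $g$ is blown up, and by $2$ when a point is blown up. Blow up a complete intersection curve of large genus to obtain $c_3\leq c_1c_2$, and then blow up points until equality holds. Theorem~\ref{existence} applies.
\end{proof}

For example, let $Y$ be $\mathbb P^3$ blown up at $m$ points, so that $c_3=4+2m$ and $c_1c_2=24$. Then $Y\times Y$ has a non-K\"ahler critical product metric exactly when $m=10$.

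\section{Critical Metrics on Tori and Kummer Manifolds}\label{sec_tori}

\subsection{Complex tori}

\begin{theorem}\label{tori}
Let $A=\mathbb C^n/\Lambda$ be a complex torus of dimension $n\geq4$, let $\eta$ be a K\"ahler form on $A$, and put $V=\int_A\eta^{[n]}$. Then $[\eta]_A$ contains a family of non-K\"ahler critical metrics whose energies are dense in $[V/2,2V/3]$.
\end{theorem}

\begin{proof}
We may assume that $\eta$ has constant coefficients. Let $x_1,x_2$ be nonzero real linear forms on $\mathbb C^n$ which are integral on $\Lambda$, and put
$$
\zeta_j=\partial x_j,\qquad\kappa=\frac{|\langle\zeta_1,\zeta_2\rangle_\eta|^2}{|\zeta_1|_\eta^2\,|\zeta_2|_\eta^2}.
$$
The directions of integral forms are dense among all real directions, so the possible values of $\kappa$ are dense in $[0,1]$. Choose $x_1,x_2$ with $\kappa<1/4$. Let $\alpha_1,\dots,\alpha_{n-2}$ be a constant unitary basis of the $(1,0)$-forms orthogonal to $\zeta_1,\zeta_2$. Then
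$$
\eta=i\sum_{j,k=1}^2g_{j\bar k}\zeta_j\wedge\bar\zeta_k+i\sum_{l=1}^{n-2}\alpha_l\wedge\bar\alpha_l,\qquad|g_{1\bar2}|^2=\kappa\,g_{1\bar1}g_{2\bar2}.
$$

Choose a smooth function $\vartheta$ on $[0,\frac14]$ equal to $0$ near $0$ and to $\pi$ near $\frac14$. Extend it to $[0,\frac12]$ by $\vartheta(t+\frac14)=\vartheta(t)+\pi$, and then to an even function of period one. The functions $f_j=(g_{j\bar j}/2)^{1/2}e^{i\vartheta}$ have mean zero, so they have odd periodic primitives $F_j$. Regard $f_j$ and $F_j$ as functions of $x_j$, and set
$$
v=F_1\alpha_1+F_2\alpha_2,\qquad\rho=\partial v=\sum_{j=1}^2f_j\zeta_j\wedge\alpha_j,
$$
\begin{equation}\label{torusmetric}
\omega=\eta+\psi_v=\eta+\sum_{j=1}^2\left(f_j\bar\zeta_j\wedge\alpha_j+\bar f_j\zeta_j\wedge\bar\alpha_j\right).
\end{equation}
Put $\beta_j=\alpha_j-i\bar f_j\zeta_j$ for $j=1,2$, and $\beta_l=\alpha_l$ for $l\geq3$. Completing the square gives
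\begin{equation}\label{square}
\omega=i\sum_{j,k=1}^2m_{j\bar k}\zeta_j\wedge\bar\zeta_k+i\sum_{l=1}^{n-2}\beta_l\wedge\bar\beta_l,\qquad\rho=\sum_{j=1}^2f_j\zeta_j\wedge\beta_j,
\end{equation}
where $m_{j\bar j}=g_{j\bar j}-|f_j|^2=g_{j\bar j}/2$ and $m_{1\bar2}=g_{1\bar2}$. Since $\det m=(\frac14-\kappa)g_{1\bar1}g_{2\bar2}>0$, the form $\omega$ is positive.

We check that $\rho$ is canonical. Every $h\in\mathcal H$ has constant coefficients. Wedging with $\zeta_1\wedge\alpha_1$ annihilates the terms with $j=1$ in~\eqref{torusmetric}. Thus $f_1\zeta_1\wedge\alpha_1\wedge\bar h\wedge\omega^{[n-2]}$ is $f_1(x_1)$ times a function of $x_2$ times $\eta^{[n]}$. Its integral vanishes, because $(x_1,x_2)\colon A\to(\mathbb R/\mathbb Z)^2$ is a surjective homomorphism and $f_1$ has mean zero. The second summand of $\rho$ is treated in the same way.

Next,
$$
\partial\omega=-\bar\partial\rho=\sum_{j=1}^2f_j'\,\zeta_j\wedge\bar\zeta_j\wedge\alpha_j\not\equiv0.
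$$
Modulo the ideal generated by $\zeta_1,\bar\zeta_1,\alpha_1$, which contains $\beta_1$, formula~\eqref{square} gives
$$
Q_{n-2}\equiv\left(m_{2\bar2}-|f_2|^2\right)i\zeta_2\wedge\bar\zeta_2\wedge\prod_{l=2}^{n-2}\left(i\beta_l\wedge\bar\beta_l\right)=0.
$$
Hence the first summand of $\partial\omega$ annihilates $Q_{n-2}$, and so does the second by symmetry. By Lemma~\ref{variation}, $\omega$ is critical.

Finally, \eqref{square} gives $|\rho|^2_\omega=g_{1\bar1}g_{2\bar2}/(2\det m)$ and $\omega^n/\eta^n=\det m/\det g$. Therefore
$$
\mathcal F_A(\omega)=\frac V{2(1-\kappa)},
$$
and $\kappa$ ranges over a dense subset of $[0,1/4)$.
\end{proof}

\subsection{Simply connected examples}

The Kummer manifold $X$ of $A$ is obtained by blowing up the $2$-torsion points and dividing by $\pm1$. It is smooth and simply connected \cite{Spanier}. Its exceptional divisors are copies of $\mathbb P^{n-1}$ with normal bundle $\mathcal O(-2)$.

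\begin{theorem}\label{kummer}
The Kummer manifold $X$ of any complex torus of dimension $n\geq4$ carries a non-K\"ahler critical metric in the Aeppli class of a K\"ahler form. It has $c_1(X)\neq0$ in real cohomology and is not a product of complex manifolds of positive dimension.
\end{theorem}

\begin{proof}
Take $\eta,v,\omega,\rho$ from the preceding proof. They are invariant under $-1$, because the $F_j$ are odd. Near each $2$-torsion point, $\omega$ and $\rho$ have constant coefficients, because $\vartheta$ is locally constant near $\frac12\mathbb Z$. We modify $\omega$ there by a standard K\"ahler gluing.

Use $\omega$-unitary linear coordinates $z$ centred at such a point. A typical chart on $X$ has coordinates $w=z_1^2$ and $y_j=z_j/z_1$ for $j\geq2$. With $y_1=1$, we have
\begin{equation}\label{extension}
z_j\,dz_k-z_k\,dz_j=w\,(y_j\,dy_k-y_k\,dy_j).
\end{equation}
Thus every constant $(2,0)$-form extends holomorphically across the exceptional divisor and has a holomorphic primitive on the resolved ball. In particular, $\rho$ defines a smooth form on $X$.

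For $\varepsilon>0$, put $\phi_\varepsilon=\sqrt{|z|^4+\varepsilon^2}+\varepsilon\log|z|^2$. As a function of $\log|z|^2$ it has positive first and second derivatives, so $i\partial\bar\partial\phi_\varepsilon>0$ for $z\neq0$. In the chart, with $|y|^2=\sum_{j\geq1}|y_j|^2$, this form is
$$
i\partial\bar\partial\left(\sqrt{|w|^2|y|^4+\varepsilon^2}+\varepsilon\log|y|^2\right),
$$
which is smooth and positive also along $w=0$. As $\varepsilon\to0$, we have $\phi_\varepsilon\to|z|^2$ smoothly on annuli. For small $\varepsilon$, interpolating between these two potentials on a fixed small annulus gives a metric $\omega_\varepsilon$ on $X$. It is K\"ahler on the resolved balls, and equals $\omega$ near their boundaries and outside them. The form $\rho$ is a completion of $\omega_\varepsilon$.

By Hartogs' theorem, each holomorphic $2$-form $h$ on $X$ comes from a constant form on $A$. On a resolved ball, write $h=d\gamma$ using~\eqref{extension}. There
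$$
\rho\wedge\bar h\wedge\omega_\varepsilon^{[n-2]}=d\left(\bar\gamma\wedge\rho\wedge\omega_\varepsilon^{[n-2]}\right),
$$
so its integral is a boundary integral which the gluing does not affect. It follows that $\langle\rho,h\rangle_{L^2(X,\omega_\varepsilon)}=\frac12\langle\rho,h\rangle_{L^2(A,\omega)}=0$, and $\rho$ is canonical. Equation~\eqref{EL} holds on the resolved balls because $\partial\omega_\varepsilon=0$ there, and elsewhere by the proof of Theorem~\ref{tori}. Hence $\omega_\varepsilon$ is critical and not K\"ahler.

The same gluing, with the same $\varepsilon$, turns $\eta$ into a K\"ahler form $\eta_\varepsilon$ on $X$. The closed form $\omega_\varepsilon+\rho+\bar\rho-\eta_\varepsilon$ is exact away from the exceptional divisors. It is also exact near them, since its integral over a line in each divisor is zero. As $H^1(\mathbb{RP}^{2n-1},\mathbb R)=0$, the Mayer--Vietoris sequence shows that it is exact on $X$. Thus $\omega_\varepsilon\in[\eta_\varepsilon]_A$.

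Let $D$ be an exceptional divisor. Adjunction gives $K_X|_D=\mathcal O(2-n)$, so $c_1(X)\neq0$. Every holomorphic map from $D$ to a manifold of dimension less than $n-1$ is constant. If $X$ were a product, one factor would therefore be a curve and $D$ would be a fibre of the projection to it. This contradicts the nontriviality of the normal bundle of $D$.
\end{proof}

\section{Instability in Every Dimension}\label{sec_index}

The positive, respectively negative, index of a real quadratic form is the supremum of the dimensions of the subspaces on which it is positive, respectively negative, definite.

\begin{theorem}\label{instability}
Let $X$ be any compact complex manifold, and let $\omega$ be a non-K\"ahler Hermitian symplectic metric which is critical for $\mathcal F_X$. Then $H_\omega$ has infinite positive index and infinite negative index.
\end{theorem}

The first case of the proof adapts the oscillation argument of \cite[Theorem~5.2]{Liu}. That argument gives no information when the Hessian vanishes on the directions $i\partial\bar\partial\phi$. The second case shows that these directions then pair nontrivially with other variations.

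\begin{proof}
By Lemmas~\ref{variation} and~\ref{balanced}, we have $n\geq4$. Put $B=D^2G_0$. By~\eqref{hessians}, we have $H_\omega(\psi_u,\psi_u)=B(u,u)$ on the subspace $\ker Dh_0$, which has finite codimension. The map $u\mapsto\psi_u$ is injective on any subspace of $\ker Dh_0$ on which $B$ is definite. It therefore suffices to prove that both indices of $B$ are infinite.

Forms with disjoint supports are $B$-orthogonal. Thus, for each sign, we need only find a nonempty open set in which every coordinate ball supports a form $u$ with $B(u,u)$ of that sign.

Consider the real $(n-1,n-1)$-form $\Psi=i\partial\bar\partial(\rho\wedge\bar\rho\wedge\omega^{[n-4]})$. For a real function $\phi$, integration by parts gives
\begin{equation}\label{potential}
B(u_\phi,u_\phi)=\int_X\rho\wedge\bar\rho\wedge\omega^{[n-4]}\wedge(i\partial\bar\partial\phi)^2=-\int_X\Psi\wedge i\partial\phi\wedge\bar\partial\phi.
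\end{equation}

\emph{Case 1: $\Psi\not\equiv0$.} Since $\partial\bar\partial\omega=0$, we have $\int_X\Psi\wedge\omega=0$. The Hermitian forms $\zeta\mapsto(\Psi\wedge i\zeta\wedge\bar\zeta)/\omega^{[n]}$ are not all zero, and their traces have integral zero. Hence they take each sign somewhere on $X$. For either sign, we obtain an open set and a real coordinate $x$ on it such that $-\Psi\wedge i\partial x\wedge\bar\partial x$ has that sign throughout. Let $\chi\neq0$ be a real function supported in a ball in this set, and take $\phi=\chi\cos(\lambda x)$. By~\eqref{potential},
$$
\lim_{\lambda\to\infty}\lambda^{-2}B(u_\phi,u_\phi)=-\frac12\int_X\chi^2\,\Psi\wedge i\partial x\wedge\bar\partial x,
$$
which has the required sign.

\emph{Case 2: $\Psi\equiv0$.} Now $B(u_\phi,u_\phi)=0$ for every $\phi$. A variation in the direction $u_\phi$ changes neither $\rho$ nor $\bar\partial\omega$. Differentiating~\eqref{first} in this direction therefore gives
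\begin{equation}\label{mixed}
B(u,u_\phi)=-2\operatorname{Re}\int_Xu\wedge\bar\partial\omega\wedge i\partial\bar\partial\phi\wedge Q_{n-3}.
\end{equation}
The definition of $Q_k$ gives $\omega\wedge Q_{n-3}=(n-4)Q_{n-2}+2\omega^{[n-2]}$. By the conjugate of~\eqref{EL},
$$
\bar\partial\omega\wedge\omega\wedge Q_{n-3}=2\,\bar\partial\omega\wedge\omega^{[n-2]}.
$$
Lemma~\ref{balanced} shows that this form is nonzero on a nonempty open set. Given a ball in that set, choose $\phi$ supported in the ball with $i\partial\bar\partial\phi=\omega$ at its centre. By~\eqref{mixed}, some $u$ supported in the same ball satisfies $B(u,u_\phi)\neq0$. Then
$$
B(u+tu_\phi,u+tu_\phi)=B(u,u)+2tB(u,u_\phi)
$$
takes both signs as $t$ ranges over $\mathbb R$.
\end{proof}

\begin{corollary}\label{minimizers}
For a Hermitian symplectic metric $\omega$ on a compact complex manifold, the following are equivalent:
\begin{enumerate}
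\item $\omega$ is K\"ahler;
\item $\omega$ is a local minimizer of $\mathcal F_X$ in $[\omega]_A$ for the smooth topology;
\item $\omega$ is critical and $H_\omega$ has finite negative index.
\end{enumerate}
\end{corollary}

\begin{proof}
A K\"ahler metric is a zero of the nonnegative functional $\mathcal F_X$. A local minimizer is critical and has $H_\omega\geq0$. The remaining implication is Theorem~\ref{instability}.
\end{proof}

\section{Concluding Remarks}\label{sec_remarks}

Theorems~\ref{existence}, \ref{tori} and~\ref{kummer} show that non-K\"ahler critical metrics require neither a product decomposition nor a factor with trivial canonical bundle. Corollary~\ref{minimizers} shows that the variational approach of \cite{DP} nevertheless survives in all dimensions: to prove that a Hermitian symplectic manifold is K\"ahler, it is enough to find one critical metric of finite Morse index.

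The necessity in Theorem~\ref{existence} concerns metrics which split along the given factors. For instance, a product of four elliptic curves has no non-K\"ahler critical metric of that kind, although Theorem~\ref{tori} applies to it. We do not know whether every compact K\"ahler manifold of dimension at least four has a non-K\"ahler critical metric. In particular, our results do not decide the case of $\mathbb P^4$.

\appendix
\section{Persistence of Regular Solutions}\label{appendix}

We use the following form of the Nash--Moser theorem \cite[Theorem~III.1.1.3]{Hamilton}. Suppose that a smooth tame map, from an open subset of a tame Fr\'echet space to a tame Fr\'echet space, has a derivative with a smooth tame family of right inverses. Then the map is locally surjective, so its image is open. Spaces of smooth sections over a compact manifold, with or without boundary, are tame, and nonlinear differential operators are smooth tame maps \cite[Sections~II.1.3 and~II.2.2]{Hamilton}. The right inverse below is an instance of the algebraic solution of underdetermined equations in \cite[Section~2.3.8]{Gromov}.

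\begin{proof}[Proof of Lemma~\ref{perturbation}]
By compactness, there are finitely many triples $(z_\nu,e_\nu,l_\nu)$ such that the functions $g_\nu=S_{e_\nu}^{l_\nu}(Lz_\nu)$, computed at $(0,b_0)$, have no common zero. Fix a metric on $W$. For $(s,b)$ near $(0,b_0)$, replace $z_\nu$ by its orthogonal projection to $\mathcal Z(s,j^1b)$, and define $g_\nu$ by the same formula. Each $g_\nu$ is a smooth function of $s$ and a finite jet of $b$. Hence $\sum g_\nu^2>0$ for all $(s,b)$ in a neighbourhood $\mathcal N$ of $(0,b_0)$. In particular, $b$ is regular for $P_s$ whenever $(s,b)\in\mathcal N$.

Fix $(s,b)\in\mathcal N$. Call a function $g$ attainable if there is a linear differential operator $R$, from functions to sections of $W$, with $LR\phi=g\phi$ for all $\phi$. The function $Lz_\nu$ is attainable, with $R\phi=\phi z_\nu$, because $S_{z_\nu}=0$. If $g$ is attainable by means of $R$, then so is $S_eg$, since
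$$
L\Big(g\phi\,e-R\big(L(\phi e)\big)\Big)=L(g\phi\,e)-g\,L(\phi e)=(S_eg)\,\phi.
$$
By induction, we obtain operators $R_\nu$ with $LR_\nu\phi=g_\nu\phi$. Then
$$
R_{s,b}\,\phi=\sum_\nu R_\nu\left(\frac{g_\nu\phi}{\sum_\mu g_\mu^2}\right)
$$
is a right inverse of $L$. It is a differential operator of bounded order whose coefficients are smooth functions of $s$ and a finite jet of $b$, so it defines a smooth tame family.

The derivative of the map $(s,b)\mapsto(s,P_s(b))$ on $\mathcal N$ therefore has the smooth tame right inverse
$$
(\sigma,\phi)\longmapsto\Big(\sigma,\ R_{s,b}\big(\phi-\sigma\,\partial_sP_s(b)\big)\Big).
$$
By the Nash--Moser theorem, the image of $\mathcal N$ contains $(s,0)$ for all sufficiently small $|s|$.
\end{proof}

\end{document}
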